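# Critical line of symmetric non-additive hard disks at large non-additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical packing fraction of symmetric non-additive hard disks has been obtained by simulation, one value of the non-additivity Δ at a time. We derive its dependence on Δ for large Δ. We prove that the hard core between like disks can be absorbed into the activity and the diameter of a Widom–Rowlinson mixture. The error in the pressure is of order (1+Δ)⁻⁴, uniformly through the critical point. Assuming that the critical line has a uniform Ising singularity, we obtain the exact first three terms of the expansion of the critical packing fraction. They involve only the Widom–Rowlinson critical constants. An approximate resummation reproduces all the data of Góźdź and Ciach with Δ ≥ 1 within the quoted errors.

**Key words:** demixing, critical point, non-additive hard disks, Widom–Rowlinson model

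## 1. Introduction

Adsorbed monolayers and multicomponent membranes can separate into phases of different composition. Universality fixes the exponents of such a transition but says nothing about its position. Even for the simplest continuous models, the position is normally found by a separate simulation for each set of parameters.

We consider two species of disks, A and B, with the distances of closest approach

$$\sigma_{AA}=\sigma_{BB}=a,\qquad \sigma_{AB}=1,\qquad a=\frac1{1+\Delta}.\tag{1.1}$$

Both species have the activity $z=e^\mu$, and $k_BT=1$. The pressure is $p(z,a)$, the total density is $\rho=\partial p/\partial\mu$, and the packing fraction is $\eta=\pi a^2\rho/4$.

Góźdź and Ciach [1] computed the critical packing fraction $\eta_c$ for seventeen values $0.1\le\Delta\le8$, using Monte Carlo simulations and Ising finite size scaling. They extended the simulations of references [2,3]. The analytical equations of state for such mixtures [4,5] are approximations built on a few virial coefficients, and their error near the critical point is not controlled. The rigorous works [6,7] show that a transition exists but do not locate it.

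For $a=0$ the model is the Widom–Rowlinson (WR) mixture [8]. We denote its critical activity, density and pressure by $z_W$, $\rho_W$ and $p_W$. This limit, simulated in references [2,9], gives the leading behavior $\eta_c\simeq\pi a^2\rho_W/4$. We show that

$$\eta_c=\frac{\pi}{4(1+\Delta)^2}\left[\rho_W-\frac{\pi z_W\rho_W}{2(1+\Delta)^2}+\frac{4z_Wp_W}{3(1+\Delta)^3}+o(\Delta^{-3})\right].\tag{1.2}$$

To our knowledge, neither correction has been obtained before. The mapping onto the WR mixture (theorems 1 and 2) needs no assumptions. Equation (1.2) follows from it under the Ising scaling assumption stated before theorem 3.

A non-ideal component is also replaced by an ideal one with a modified pressure and range in generalized free-volume theory [10], and morphometric thermodynamics [11] uses a similar separation of bulk and boundary terms. Those are approximate schemes. Here the replacement is made for both components, with an error bound. In Wegner's terminology [12], we show that a small hard core differs from a change of parameters by a redundant perturbation, through order $a^3$.

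## 2. The method

We use the cluster representation [7,13], which also underlies the algorithm of reference [1]. Two particles are *bonded* if their distance is smaller than $\sigma_{AB}$. All particles of a cluster belong to the same species. After summation over the species, a non-overlapping set $\omega$ of $N$ positions has the weight $z^N2^{k(\omega)}$, where $k$ is the number of clusters.

Two like disks in contact act almost as one particle with a slightly longer bond range. We exploit this by shrinking the hard core continuously and compensating with the activity and the range. Throughout, $z\le z_0$ for an arbitrary fixed $z_0$, and $a\le a_0(z_0)$ is small. In this section, constants depend only on $z_0$.

Let $Q_R=[-R,R]^2$ and $Q=Q_{6L}$, with $L\ge5$. The particles move in a bounded region containing $Q$. There may also be finitely many fixed particles, none within distance 2 of $Q$. We introduce three parameters, $0\le t\le a$, $0<w\le z_0$ and $1/2\le\sigma\le1$:

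- particles in $Q$ have the activity $w$;
- pairs with at least one member in $Q$ have the hard-core distance $t$ and the bond range $\sigma$;
- all other activities and interactions are those of the original mixture.

The boundaries of $Q_L,Q_{2L},Q_{3L},Q_{4L}$ and $Q$ form a set $\Gamma$, which divides $Q$ into five *zones*. The *inner clusters* are the clusters formed by the particles in $Q$ alone. Let $G$ be the indicator of any event determined by listing the zones visited by each inner cluster. Put $H=2^kG$. We write $\Xi$ for the partition function, and $\Xi_G$ for the same integral with $2^k$ replaced by $H$.

**Lemma.** *For $t>0$, uniformly in $G$ and in the fixed particles,*

$$\left|\left(\partial_t+\pi tw^2\,\partial_w+2t^2w\,\partial_\sigma\right)\Xi_G\right|\le C\,(t^3L^2+t^2L)\,\Xi.\tag{2.1}$$

*Proof.* Adding a particle increases $k$ by at most one, whatever its bonds. This has two consequences. First, if $\omega'$ is obtained from $\omega$ by adding $j$ particles, then $0\le2^{-k(\omega)}H(\omega')\le2^j$. Second, the $j$-particle densities are at most $(2z_0)^j$. The number $X$ of mobile particles in a set of area $S$ therefore satisfies

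$$\langle X\rangle\le CS,\qquad\langle X(X-1)\rangle\le CS^2.\tag{2.2}$$

Let $\chi_x$ be the indicator that $\omega$ has no particle within distance $t$ of $x$. For points of $Q$ we define

$$n(x)=w\left\langle\chi_x\,2^{-k(\omega)}H(\omega+x)\right\rangle,$$

$$n_2(x,x')=w^2\left\langle\chi_x\chi_{x'}\,2^{-k(\omega)}H(\omega+x+x')\right\rangle,$$

$$b(x,y)=w^2\left\langle\chi_x\chi_y\,2^{-k(\omega)}\left[H^+(\omega+x+y)-H^-(\omega+x+y)\right]\right\rangle.$$

In $H^+$ the bond $xy$ is declared present, and in $H^-$ absent. All three functions are bounded.

Let $Q'$ and $Q''$ consist of the points of $Q$ farther from $\Gamma$ than $t$ and 2, respectively. An increase of $t$ forbids the pairs at distance $t$. An increase of $\sigma$ bonds the pairs at distance $\sigma$. With a bar denoting the average over unit vectors $e$, we obtain

$$
\begin{aligned}
w\,\partial_w\Xi_G/\Xi&=\int_Qn(x)\,dx,\\
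\partial_t\Xi_G/\Xi&=-\pi t\int_{Q'}\overline{n_2(x,x+te)}\,dx+O(t^2L),\\
\partial_\sigma\Xi_G/\Xi&=\pi\sigma\int_{Q''}\overline{b(x,x+\sigma e)}\,dx+O(L).
\end{aligned}\tag{2.3}
$$

The prefactors are half-circumferences, because each pair is counted twice. The remainders come from strips around $\Gamma$ of areas $O(tL)$ and $O(L)$. The exact derivatives are continuous in $(t,w,\sigma)$ by dominated convergence.

Take $x\in Q'$ and $x'=x+te$. These points are bonded and lie in the same zone. By (2.2), dropping $\chi_{x'}$ changes $n_2$ by $O(t^2)$. The particles bonded to $x'$ but not to $x$ are those in the crescent

$$M=\{y:\ |y-x'|<\sigma\le|y-x|\},\qquad |M|=\int_0^t\sqrt{4\sigma^2-r^2}\,dr=2\sigma t+O(t^3).$$

If $M$ contains no particle, then $H(\omega+x+x')=H(\omega+x)$. Hence

$$n_2(x,x')=w\,n(x)+O(t),\qquad x\in Q'.\tag{2.4}$$

For $x\in Q''$ we go one order further. If $M$ contains exactly one particle $y$, then adding $x'$ has the same effect on $H$ as adding the bond $xy$. By (2.2), configurations with two or more particles in $M$ contribute $O(t^2)$, even when counted once for each such particle. We may therefore sum the effect of the bond $xy$ over all $y\in\omega\cap M$. Taking $y$ as a separate integration variable gives

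$$n_2(x,x')=w\,n(x)+w\int_Mb(x,y)\,dy+O(t^2).$$

Each $y\in M$ is within distance $t$ of its radial projection $\hat y$ onto the circle of radius $\sigma$ about $x$. Both points lie in the zone of $x$. The integrands defining $b(x,y)$ and $b(x,\hat y)$ coincide unless a particle of $\omega$ is bonded to only one of these points or lies within $t$ of one of them. This has probability $O(t)$, so $b(x,y)=b(x,\hat y)+O(t)$.

After averaging over $e$, the point $\hat y$ is uniformly distributed on the circle. Thus

$$\overline{n_2(x,x+te)}=w\,n(x)+2\sigma tw\,\overline{b(x,x+\sigma e)}+O(t^2),\qquad x\in Q''.\tag{2.5}$$

We insert (2.5) on $Q''$, and (2.4) on $Q'\setminus Q''$, into the second line of (2.3). Comparison with the other two lines gives (2.1). ∎

The proof uses only the bounds (2.2), which hold however large the correlation length is.

The operator in (2.1) is the derivative along the path

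$$w(t)=\frac{z}{1+\pi z(a^2-t^2)/2},\qquad\sigma(t)=1-2\int_t^ar^2w(r)\,dr.\tag{2.6}$$

At $t=a$ we have the original mixture. At $t=0$ the square $Q$ contains a WR mixture with the diameter $\sigma_*=\sigma(0)$. When lengths are measured in units of $\sigma_*$, its activity is $\tilde z=w(0)\sigma_*^2$. Explicitly,

$$\sigma_*=1-\tfrac23za^3+O(a^5),\qquad\tilde z=\frac{z\,\sigma_*^2}{1+\pi za^2/2}.\tag{2.7}$$

## 3. Results

We begin with the equation of state.

**Theorem 1.** *For all $z\le z_0$ and $a\le a_0$,*

$$\left|p(z,a)-\sigma_*^{-2}\,p(\tilde z,0)\right|\le Ca^4.\tag{3.1}$$

*Proof.* Take $G=1$, confine the particles to $Q$, and use no fixed particles. By the lemma, $\ln\Xi$ changes by $O(a^4L^2+a^3L)$ along the path (2.6). Divide by the area of $Q$ and let $L\to\infty$. The factor $\sigma_*^{-2}$ comes from the change of the unit of length. ∎

As a check, direct evaluation of the Mayer diagrams gives

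$$p=2z-\pi(1+a^2)z^2+\left[\pi^2+\pi^2a^2+\tfrac43\pi a^3+O(a^4)\right]z^3+\dots$$

The same terms follow from $\sigma_*^{-2}p(\tilde z,0)$ with $p(\tilde z,0)=2\tilde z-\pi\tilde z^2+\pi^2\tilde z^3+\dots$

The mapping also transfers the phase behavior. We use finite size criteria of the standard type (see, e.g., reference [14]). An inner cluster is called *crossing* if it meets both $Q_{2L}$ and the exterior of $Q_{3L}$. We consider two events:

- $\mathcal M_L$: there is no crossing cluster;
- $\mathcal D_L$: there is exactly one crossing cluster, and it meets both $Q_L$ and the exterior of $Q_{4L}$.

We call the WR mixture *mixed on the scale* $L\ge10$ if $\mathcal M_L$ has probability at least $1-\epsilon_0$ under every boundary condition. It is *demixed on the scale* $L$ if the same holds for $\mathcal D_L$. Here $\epsilon_0$ is a sufficiently small absolute constant. A boundary condition is a finite set of particles outside $Q_{6L}$, possibly with additional bonds between them. The smallest scale on which one of the two criteria holds plays the role of the correlation length.

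**Theorem 2.** *There is $c=c(z_0)>0$ such that the following holds for $10\le L\le c\,a^{-2}$.*

*(a) If the WR mixture at the activity $\tilde z$ is mixed on the scale $L$, then bulk composition correlations of the hard disk mixture at the activity $z$ decay exponentially.*

*(b) If it is demixed on the scale $L$, then the hard disk mixture is at phase coexistence: its pressure has a kink at $h=\mu_A-\mu_B=0$.*

*Proof.* Put $\ell=\sigma_*L$ and condition the hard disk mixture on the positions outside $Q_{7\ell}$. Apply the lemma on the scale $\ell$, once with $G=1$ and once with the indicator of $\mathcal M_\ell$ or $\mathcal D_\ell$. Along the path (2.6), the probability $\Xi_G/\Xi$ changes by at most $C(a^4L^2+a^3L)$. This is below $\epsilon_0$ if $c$ is small.

At $t=0$, condition further on all particles outside $Q_{6\ell}$. Since $\sigma_*\le1$, after rescaling they form a WR boundary condition with additional bonds. It follows that in the hard disk mixture the event has conditional probability at least $1-2\epsilon_0$.

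Translate the event to the sites of $\ell\mathbb Z^2$, and call a site bad if the event fails there. Sites of a sublattice with spacing $15\ell$ have disjoint squares $Q_{7\ell}$. Hence any $j$ given sites away from the walls are all bad with probability at most $(2\epsilon_0)^{j/225}$. For small $\epsilon_0$, Peierls counting gives two standard conclusions. Long paths of bad sites, with diagonal steps allowed, are exponentially improbable. Also, with probability bounded below, one connected set of good sites contains a fixed fraction of the sites of a large square box.

In case (a), a long cluster produces a long path of bad sites. The species of two particles are uncorrelated unless they belong to the same cluster, so the correlations decay exponentially.

In case (b), the crossing cluster of a good site contains a path that is also crossing for each nearest-neighbor site. The crossing clusters of adjacent good sites are therefore connected. Thus, with probability bounded below, a box of area $V$ contains a cluster of at least $c'V/\ell^2$ particles. For the activities $ze^{\pm h/2}$,

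$$\Xi(h)/\Xi(0)=\Big\langle\prod_{\text{clusters }\mathcal C}\cosh\left(h|\mathcal C|/2\right)\Big\rangle.$$

Keeping only the largest cluster gives $p(h)\ge p(0)+c'|h|/(2\ell^2)$. ∎

Suppose, for example, that the WR correlation length in this sense is $O(|z-z_W|^{-1})$, as the Ising exponent $\nu=1$ predicts. Theorem 2 then confines the transition of the hard disks to $|z-z_W|\le Ca^2$. To locate it within this interval, we use the form of the critical singularity.

**Scaling assumption.** For $0\le a\le a_0$ there is a critical point $\mu_c(a)$, and $\mu_c(a)\to\mu_c(0)$ as $a\to0$. For some $K>4$ and for $0<\tau=\mu_c-\mu\le\tau_0$,

$$p=p_c-\rho_c\tau-\kappa\,\tau^2\ln\tau+\kappa'\tau^2+\sum_jc_j\,\tau^{\theta_j}\ln^{m_j}\tau+O(\tau^K).\tag{3.2}$$

The sum is finite, $\theta_j>2$, and the $m_j$ are non-negative integers. The exponents, $\tau_0$ and the constant in the remainder do not depend on $a$. For $a=0$ we have $\kappa\ne0$.

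Equation (3.2) is the usual expansion with corrections to scaling for the two dimensional Ising class. That universality class is also the basis of the extrapolations in references [1,3]. We require in addition that the expansion be uniform up to $a=0$. We do not assume that the critical line or any coefficient is differentiable in $a$.

**Theorem 3.** *Under the scaling assumption,*

$$
\begin{aligned}
z_c&=z_W+\tfrac\pi2z_W^2a^2+\tfrac43z_W^2a^3+R_1,\\
\rho_c&=\rho_W-\tfrac\pi2z_W\rho_Wa^2+\tfrac43z_Wp_Wa^3+R_2,\\
p_c&=p_W+\tfrac43z_Wp_Wa^3+R_3,
\end{aligned}\tag{3.3}
$$

*where $R_i=O(a^{4-4/K}|\ln a|)=o(a^3)$. In particular, (1.2) holds. If the assumption holds for every $K$, then $R_i=O(a^{4-\epsilon})$ for every $\epsilon>0$.*

*Proof.* Choose $z_0>2z_W$. Let $S(\mu)=\sigma_*^{-2}$, $U(\mu)=\ln\tilde z$ and $q(\mu)=S(\mu)\,p(e^{U(\mu)},0)$. The functions $S$ and $U$ are analytic in a fixed complex neighborhood of $\ln z_W$, where

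$$S=1+\tfrac43za^3+O(a^5),\qquad U=\mu-\tfrac\pi2za^2-\tfrac43za^3+O(a^4).$$

The singularity of $q$ lies at the root $\mu_*$ of $U(\mu)=\ln z_W$. The value and the left derivative of $q$ at this point are

$$p_*=Sp_W,\qquad\rho_*=S'p_W+SU'\rho_W.$$

Here $S'=\frac43z_Wa^3+O(a^5)$ and $SU'=1-\frac\pi2z_Wa^2+O(a^4)$. Hence $e^{\mu_*}$, $\rho_*$ and $p_*$ satisfy (3.3) with remainders $O(a^4)$. It remains to compare them with the true critical values. The idea is that a displacement of the singularity produces a term $\tau\ln\tau$, which nothing in (3.2) can cancel.

We have $\ln z_W-U(\mu_*-\tau)=\tau g(\tau)$, with $g$ analytic and $g=1+O(a^2)$. Insert this into (3.2) for $a=0$, and expand $g$ and $S$ in $\tau$. This gives

$$q(\mu_*-\tau)=F(\tau)+O(\tau^K),\qquad F(\tau)=p_*-\rho_*\tau-\kappa_*\tau^2\ln\tau+\kappa_*'\tau^2+\dots$$

The dots stand for a fixed finite list of terms $\tau^\theta\ln^m\tau$ with $\theta>2$. All coefficients are bounded uniformly in $a$, and $\kappa_*$ tends to the nonzero WR amplitude.

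Put $\delta=\mu_*-\mu_c$ and $s=\max(a^{4/K},|\delta|^{1/2})$. Both tend to zero with $a$. We compare $p$ and $q$ at $\mu=\mu_c-su$, where $1\le u\le2$. Let $E(\tau)$ be the right-hand side of (3.2) without its remainder. Since $a^4\le s^K$, theorem 1 gives

$$F(su+\delta)-E(su)=O(s^K).$$

Since $|\delta|\le s^2$ and $F''=O(|\ln s|)$ in this range, Taylor's formula gives

$$F(su+\delta)=F(su)+\delta\left[-\rho_*-2\kappa_*su\ln(su)+(2\kappa_*'-\kappa_*)su\right]+o(|\delta|s).$$

Combining the last two equations, we find, uniformly in $u$,

$$
(p_*-p_c-\rho_*\delta)+s(\rho_c-\rho_*+\gamma)\,u-2\kappa_*\delta s\,u\ln u+v(u)=O(s^K)+o(|\delta|s).\tag{3.4}
$$

Here $\gamma=O(|\delta\ln s|)$ does not depend on $u$. The function $v$ is a linear combination of a fixed finite set of functions $u^\theta\ln^mu$ with $\theta\ge2$.

These functions, together with $1$, $u$ and $u\ln u$, are linearly independent on $[1,2]$. All norms on a finite dimensional space are equivalent, so every coefficient on the left of (3.4) obeys the bound on the right.

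The coefficient of $u\ln u$ gives $|\delta|=O(s^{K-1})$. For small $a$ this excludes $s=|\delta|^{1/2}$. Therefore $s=a^{4/K}$ and $\delta=O(a^{4-4/K})$. The coefficients of $1$ and $u$ now give $p_c-p_*=O(a^{4-4/K})$ and $\rho_c-\rho_*=O(a^{4-4/K}|\ln a|)$. ∎

For moderate Δ, the mapping suggests a resummation, which is an approximation and not a theorem. Let $\phi$ and $Z(\phi)$ be the packing fraction and the compressibility factor of one-component hard disks at the activity $z$. Through order $a^3$, $w(0)$ equals their pressure $4\phi Z/(\pi a^2)$, and $\sigma_*=1-8a\phi/(3\pi)$. We use these two expressions in $\mu_*$, $\rho_*$ and $p_*$, and put $\lambda=\sigma_*/a$. The critical line is then parametrized by $\phi$:

$$\lambda=\sqrt{\frac{\pi z_W}{4\phi Z}},\qquad\Delta=\lambda-1+\frac{8\phi}{3\pi},\qquad p_ca^2=\frac{p_W}{\lambda^2},$$

$$\eta_c=\frac{\phi}{z_W}\left[\rho_W+\frac{16\,(p_W-\rho_W)}{3\pi\lambda}\,\frac{\phi Z}{(\phi Z)'}\right].\tag{3.5}$$

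The prime denotes $d/d\phi$. We take Henderson's $Z=(1+\phi^2/8)/(1-\phi)^2$ [15].

For the comparison with simulations we use the WR values $z_W\approx1.726$ and $\rho_W\approx1.566$ [9]. Discarding all configurations that contain B particles shows that $p_W\ge z_W$. The critical pressure $p_ca^2=0.547$ measured at $\Delta=1$ [3] gives, through (3.5), the estimate $p_W\approx1.76$. A change of $p_W$ by 0.05 changes (1.2) by less than 0.2% for $\Delta\ge3$. No packing fraction from reference [1] is used as an input.

**Table 1.** Critical packing fractions from reference [1] and from the formulas of this work.

| Δ | Simulation [1] | WR term only | Equation (1.2) | Equation (3.5) |
|---|---|---|---|---|
| 8 | 0.0148(20) | 0.01518 | 0.01473 | 0.01475 |
| 6 | 0.0241(20) | 0.02510 | 0.02390 | 0.02396 |
| 4 | 0.0455(30) | 0.04920 | 0.04488 | 0.04525 |
| 3 | 0.0686(30) | 0.07687 | 0.06695 | 0.06812 |
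| 2 | 0.1140(40) | 0.1367 | 0.1086 | 0.1132 |
| 1.5 | 0.1554(30) | 0.1968 | 0.1440 | 0.1542 |
| 1 | 0.2250(30) | 0.3075 | 0.1985 | 0.2221 |

The three exact terms agree with reference [1] within the quoted errors for $\Delta\ge3$. At $\Delta=4$ the two corrections reduce the deviation from 8% to 1.4%. The resummed formula agrees within the quoted errors for all $\Delta\ge1$, and within 1% for $\Delta\ge1.5$. It deteriorates at smaller non-additivity: at $\Delta=0.5$ it gives 0.349, against the simulated 0.3615(40).

## 4. Summary and conclusions

We have proved that symmetric non-additive hard disks have the pressure of a WR mixture with the explicit parameters (2.7), up to an error $O((1+\Delta)^{-4})$ that is uniform through the transition. The two systems are in the same phase whenever the WR correlation length, defined by the finite size criteria, is below $c(1+\Delta)^2$.

Under the Ising scaling assumption, the mapping determines the critical activity, density and pressure through relative order $(1+\Delta)^{-3}$. Three constants of a single model thus replace a separate simulation for each large Δ, including all $\Delta>8$, where reference [1] gives no data.

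The scaling assumption itself is not proved here. The resummation (3.5) has no error bound beyond the orders it shares with (1.2). For $\Delta<1$ the simulation values remain the best available.

## References

1. Góźdź W.T., Ciach A., Condens. Matter Phys., 2016, **19**, 13002.
2. Buhot A., J. Chem. Phys., 2005, **122**, 024105.
3. Almarza N.G., Martín C., Lomba E., Bores C., arXiv:1410.4872.
4. Santos A., López de Haro M., Yuste S.B., J. Chem. Phys., 2005, **122**, 024514.
5. Fiumara G. et al., arXiv:1706.05317.
6. Ruelle D., Phys. Rev. Lett., 1971, **27**, 1040.
7. Georgii H.-O., Häggström O., Commun. Math. Phys., 1996, **181**, 507.
8. Widom B., Rowlinson J.S., J. Chem. Phys., 1970, **52**, 1670.
9. Johnson G., Gould H., Machta J., Chayes L.K., Phys. Rev. Lett., 1997, **79**, 2612.
10. Aarts D.G.A.L., Tuinier R., Lekkerkerker H.N.W., J. Phys.: Condens. Matter, 2002, **14**, 7551.
11. König P.-M., Roth R., Mecke K.R., Phys. Rev. Lett., 2004, **93**, 160601.
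12. Wegner F.J., J. Phys. C, 1974, **7**, 2098.
13. Chayes J.T., Chayes L., Kotecký R., Commun. Math. Phys., 1995, **172**, 551.
14. Pisztora A., Probab. Theory Relat. Fields, 1996, **104**, 427.
15. Henderson D., Mol. Phys., 1975, **30**, 971.
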